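\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\lb}[1]{[\![#1]\!]}
\newcommand{\QED}{\hfill Q.E.D.\medskip}

\title{\Large\bf FREE FIELD REALIZATION OF\\
QUANTUM TOROIDAL SUPERALGEBRA OF TYPE $gl(M|N)$\\ FOR AN ARBITRARY LEVEL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantum toroidal superalgebra of type $gl(M|N)$, $M+N\geq4$, is realized by free bosons for every parity sequence and every level $k\in\C$, with no relation between $k$ and the deformation parameters. The currents are convergent series of vertex operators in countably many bosons. For the quantum affine superalgebra the series can be replaced by finite sums.
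\end{abstract}

\section{Introduction}

Once the currents of an algebra are written in free bosons, their matrix elements follow from Wick's theorem. The difficulty of finding such formulae depends on the level $k$. For quantum affine algebras and superalgebras, level $k=1$ was treated in \cite{FJ,KSU}. An arbitrary level was reached for $U_q(\widehat{sl}(N))$ by Awata, Odake and Shiraishi \cite{AOS}, and for $U_q(\widehat{sl}(N|1))$ by Kojima \cite{K1}, who later treated $U_q(\widehat{sl}(M|N))$ \cite{K2}.

The quantum toroidal superalgebra \cite{BM1,BM2} has one more node and a second parameter $d$. For this algebra, level $k=1$ was treated by Saito \cite{S} when $N=0$, and by Bezerra and Mukhin \cite{BM1} in the super case. Wakimoto modules extend to the toroidal algebra through the evaluation map \cite{Mi,FJM,BM1,BM2}, which requires $q^{2k}=(dq)^{N-M}$. In these realizations and their tensor products, $q^{2k}$ is a monomial in $q$ and $d$. For $d=1$ they give only levels in $\frac12\Z$. For toroidal $gl(1)$, Chen and Ding \cite{CD} reach general levels, with the Serre relations replaced by a generalized form. For undeformed double loop algebras, Young \cite{Yo} found an analogue of the Feigin--Frenkel homomorphism with infinitely many free fields.

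In this paper we remove the restriction on the level. We realize the quantum toroidal superalgebra, with all its Serre relations, for any parity sequence, any $d$, and any values of its two central elements. The case $M=N$ is included. To our knowledge the result is new even for $N=0$. The price is that we use countably many bosons. For the affine superalgebra the same construction terminates after finitely many steps, and recovers the existence theorems of \cite{K1,K2}. We also prove that both realizations are faithful up to the kernels of the shuffle maps.

The idea is the following. In a tensor product of modules of levels $+1$ and $-1$, the commutator $[x_i^+,x_i^-]$ is a telescoping sum. We make its last term tend to zero as the number of factors grows, so that only one delta function survives. Two such limits can be joined through a Heisenberg module of any level. Semi-infinite tensor products were used at level zero in \cite{FJMM}. Our limits are modules over a current version of Kashiwara's $q$-boson algebra \cite{Ka}, and the joining is reminiscent of Kashaev's embedding of a Drinfeld double into two Heisenberg doubles \cite{Ks}.

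Section 2 recalls the algebras. Section 3 contains the realization and the proofs of the theorems. Appendix A deals with the Serre relations and the coproduct, and appendix B with the normal orderings.

\section{Quantum Toroidal Superalgebra}

Throughout, $0<|q|<1$, and a value of $\log q$ is fixed. We write $[a]_q=(q^a-q^{-a})/(q-q^{-1})$ and $\delta(z)=\sum_{m\in\Z}z^m$. The bracket $[\ ,\ ]$ is the supercommutator, and tensor products are $\Z_2$-graded.

Let $n=M+N$. Let $\nu_1,\dots,\nu_n\in\{\pm1\}$ be any sequence in which $+1$ occurs $M$ times. We treat two index sets.
\begin{itemize}
\item {\it Toroidal case.} $I=\Z/n\Z$, where $n\geq4$, or $n=3$ and $MN=0$. We fix arbitrary $d_i\in\C^\times$ $(i\in I)$.
\item {\it Affine case.} $I=\{1,\dots,n-1\}$, where $n\geq2$. We take $d_i=1$.
\end{itemize}
Put $d_{i,i+1}=d_{i+1,i}^{-1}=d_i$, and $d_{ij}=1$ for all other pairs. Put $|i|=(1-\nu_i\nu_{i+1})/2$ and
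\begin{equation}
A_{ij}=(\nu_i+\nu_{i+1})\delta_{i,j}-\nu_i\delta_{i,j+1}-\nu_j\delta_{i+1,j},\qquad
g_{ij}(u)=\frac{q^{A_{ij}}d_{ij}u-1}{d_{ij}u-q^{A_{ij}}}.
\end{equation}
Then $g_{ij}(u)g_{ji}(1/u)=1$.

\begin{dfn}\cite{Ya,BM2}
The superalgebra $\E$ is generated by $x^\pm_{i,m}$ $(m\in\Z)$ of parity $|i|$, and by even elements $h_{i,m}$ $(m\neq0)$, $K_i^{\pm1}$, $C^{\pm1}$, where $i\in I$ and $C$ is central. In terms of
\begin{equation}\label{series}
x_i^\pm(z)=\sum_mx^\pm_{i,m}z^{-m},\qquad
\psi_i^\pm(z)=K_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{m>0}h_{i,\pm m}z^{\mp m}\Big),
\end{equation}
the relations are
\begin{gather}
[\psi_i^\pm(z),\psi_j^\pm(w)]=0,\qquad
\psi_i^+(z)\psi_j^-(w)=\frac{g_{ij}(Cz/w)}{g_{ij}(C^{-1}z/w)}\psi_j^-(w)\psi_i^+(z),\label{r1}\\
\begin{split}
\psi_i^\pm(z)x_j^\pm(w)&=g_{ij}(Cz/w)^{\pm1}x_j^\pm(w)\psi_i^\pm(z),\\
\psi_i^\mp(z)x_j^\pm(w)&=g_{ij}(z/w)^{\pm1}x_j^\pm(w)\psi_i^\mp(z),
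\end{split}\label{r2}\\
\begin{split}
(d_{ij}z-q^{\pm A_{ij}}w)x_i^\pm(z)x_j^\pm(w)&=(-1)^{|i||j|}(d_{ij}q^{\pm A_{ij}}z-w)x_j^\pm(w)x_i^\pm(z)\quad(A_{ij}\neq0),\\
[x_i^\pm(z),x_j^\pm(w)]&=0\quad(A_{ij}=0),
\end{split}\label{r3}\\
[x_i^+(z),x_j^-(w)]=\frac{\delta_{i,j}}{q-q^{-1}}\Big(\delta(Cw/z)\psi_i^+(w)-\delta(Cz/w)\psi_i^-(z)\Big),\label{r4}
\end{gather}
and the Serre relations
\begin{gather}
{\rm Sym}_{z_1,z_2}\lb{x_i^\pm(z_1),\lb{x_i^\pm(z_2),x_j^\pm(w)}}=0\quad(A_{ii}\neq0,\ j\in\{i-1,i+1\}\cap I),\label{s1}\\
{\rm Sym}_{z_1,z_2}\lb{x_i^\pm(z_1),\lb{x_{i+1}^\pm(u),\lb{x_i^\pm(z_2),x_{i-1}^\pm(w)}}}=0\quad(A_{ii}=0,\ i-1,i+1\in I).\label{s2}
\end{gather}
\end{dfn}

Rational functions are expanded in $w/z$ in the relations for $\psi_i^+(z)$, and in $z/w$ in those for $\psi^-_i(z)$. For $X,Y$ of weights $\beta,\gamma$ we write $\lb{X,Y}=XY-(-1)^{|X||Y|}q^{-(\beta,\gamma)}YX$. Here $x^\pm_{i,m}$ has weight $\pm\alpha_i$ and $(\alpha_i,\alpha_j)=A_{ij}$. Level $k$ means $C=q^k$.

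In the affine case $\E$ is $U_q(\widehat{sl}(M|N))$. In the toroidal case, the choice $d_i=d^{-\nu_{i+1}}$ gives the algebra of \cite[Section 4.1]{BM2}. Its second central element is $\prod_iK_i$. Its currents with $i\neq0$ satisfy the affine relations after their arguments are rescaled.

\section{Free Field Realization}

\subsection{Systems}

We first weaken the notion of a module. Let $X_i^\pm(z)$ be currents on a superspace $V$ that satisfy \eqref{r3} and $X_i^\pm(z)v\in V((z))$ for all $v\in V$. Fix a sign and indices $i_1,\dots,i_r$. Put
\begin{equation}
\ell_{ab}=d_{i_ai_b}z_a-q^{\pm A_{i_ai_b}}z_b\quad(A_{i_ai_b}\neq0),\qquad \ell_{ab}=1\quad(A_{i_ai_b}=0),
\end{equation}
\begin{equation}\label{G}
G=\prod_{a<b}\ell_{ab}\cdot X^\pm_{i_1}(z_1)\cdots X^\pm_{i_r}(z_r).
\end{equation}
By \eqref{r3}, changing the order of the currents, together with the order used in the product of the $\ell_{ab}$, multiplies $G$ by a nonzero constant. Any current can thus be made to act first. Hence the exponents of each $z_a$ in $Gv$ are bounded below, and every homogeneous component of $Gv$ is a Laurent polynomial.

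The {\it wheel conditions} require, for both signs, that these polynomials vanish on
\begin{equation}\label{wheel}
\ell_{12}=\ell_{23}=\dots=\ell_{r1}=0.
\end{equation}
They are imposed for the indices $(i,i,j)$ of \eqref{s1} and the indices $(i,i+1,i,i-1)$ of \eqref{s2}.

\begin{dfn}
Let $a^\pm\in\C^I$. A system of level $k$ and type $(a^+,a^-)$ is a superspace $V$ with currents $X_i^\pm(z),\Psi_i^\pm(z)$ of the form \eqref{series} and with the following properties, where $C=q^k$.
\begin{enumerate}
\item $X_i^\pm(z)v\in V((z))$ and $\Psi_i^+(z)^{\pm1}v\in V[z^{-1}]$ for all $v\in V$.
\item The relations \eqref{r1}--\eqref{r3} and the wheel conditions hold.
\item $\displaystyle[X_i^+(z),X_j^-(w)]=\frac{\delta_{i,j}}{q-q^{-1}}\Big(a_i^+\delta(Cw/z)\Psi_i^+(w)-a_i^-\delta(Cz/w)\Psi_i^-(z)\Big)$.
\end{enumerate}
\end{dfn}

A constant vector $a^\pm$ is written as a scalar. The next two lemmas are proved in appendix A. The second one is the Drinfeld coproduct \cite{DI,BM1}, with the coefficients $a^\pm$ recorded.

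\begin{lem}\label{lemS}
Every system satisfies \eqref{s1} and \eqref{s2}. Hence a system of type $(1,1)$ is an $\E$-module.
\end{lem}

\begin{lem}\label{lemT}
Let $V_1,V_2$ be systems of levels $k_1,k_2$ and types $(a,b)$, $(b,c)$, and put $C_l=q^{k_l}$. Then $V_1\otimes V_2$ is a system of level $k_1+k_2$ and type $(a,c)$, with the currents
\begin{equation}\label{cop}
\begin{aligned}
X_i^+(z)&\otimes1+\Psi_i^-(z)\otimes X_i^+(C_1z),&\qquad \Psi_i^+(C_2z)&\otimes\Psi_i^+(z),\\
X_i^-(C_2z)&\otimes\Psi_i^+(z)+1\otimes X_i^-(z),&\qquad \Psi_i^-(z)&\otimes\Psi_i^-(C_1z).
\end{aligned}
\end{equation}
\end{lem}

For $c\in\C^\times$ and $\kappa\in\Z$, let $V[c,\kappa]$ denote $V$ with $X_i^+(z)$ multiplied by $cz^\kappa$ and $X_i^-(z)$ by $z^{-\kappa}$. It is a system of the same level and of type $(cC^\kappa a^+,cC^{-\kappa}a^-)$.

\subsection{Boson}

We need three kinds of Fock spaces.

\medskip\noindent{\bf Level $\pm1$.} Fix $\varepsilon=\pm1$, and put $p=q^\varepsilon$, $\mu_j=\varepsilon\nu_j$, $B_{ij}=\varepsilon A_{ij}$. We introduce bosons $b_{i,m}$ $(i\in I,\ m\neq0)$ and zero modes $e^{\pm\alpha_i},\partial_i$ by
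\begin{gather}
[b_{i,m},b_{j,-l}]=\delta_{m,l}\frac{[B_{ij}m]_q}{m[m]_q}d_{ij}^{-m}\quad(m,l>0),\\
e^{\alpha_i}e^{\alpha_j}=(-d_{ij})^{B_{ij}}e^{\alpha_j}e^{\alpha_i},\qquad[\partial_i,e^{\alpha_j}]=B_{ij}e^{\alpha_j}.
\end{gather}
These operators are even, the $\alpha_i$ are linearly independent, and all other pairs commute.

Call $j\in\{1,\dots,n\}$ {\it marked} if $\mu_j=-1$. For each marked $j$ we introduce fermions $\eta_j(z)=\sum\eta_{j,m}z^{-m}$ and $\xi_j(z)=\sum\xi_{j,m}z^{-m}$. Their only nonzero anticommutators are $[\eta_{j,m},\xi_{j,-m}]=1$. In bosonized form they are $\eta_j(z)=z:\!e^{c_j(z)}\!:$ and $\xi_j(z)=\,:\!e^{-c_j(z)}\!:$. Given $s_j,t_j\in\C$, put
\begin{equation}
\theta_j(z)=s_j\xi_j(pz)-t_j\xi_j(p^{-1}z).
\end{equation}
For unmarked $j$ we set $\eta_j=\theta_j=1$ and $s_j=t_j=1$.

Let $\R_\varepsilon$ be the Fock space whose even vacuum $|0\rangle$ is killed by $b_{i,m},\xi_{j,m}$ $(m>0)$, by $\eta_{j,m}$ $(m\geq0)$, and by $\partial_i$. With $Z_i(z)=e^{\alpha_i}z^{\partial_i+B_{ii}/2}$ we set
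\begin{align}
V_i^+(z)&=\exp\Big(\sum_{m>0}p^{-m}b_{i,-m}z^m\Big)\exp\Big(-\sum_{m>0}b_{i,m}z^{-m}\Big)Z_i(z),\\
V_i^-(z)&=\exp\Big(-\sum_{m>0}b_{i,-m}z^m\Big)\exp\Big(\sum_{m>0}p^mb_{i,m}z^{-m}\Big)Z_i(z)^{-1},\\
X_i^+(z)&=V_i^+(z)\,\theta_i(z)\,\eta_{i+1}(d_iz),\label{row1}\\
X_i^-(z)&=\frac{\mu_i(p-p^{-1})^{B_{ii}/2}}{q-q^{-1}}\,V_i^-(z)\,\theta_{i+1}(d_iz)\,\eta_i(z),\label{row2}\\
\Psi_i^\pm(z)&=p^{\pm\partial_i}\exp\Big(\pm\sum_{m>0}(p^m-p^{-m})b_{i,\pm m}z^{\mp m}\Big).\label{row3}
\end{align}
These are the level one formulae of \cite{KSU,S,BM1}, adapted to any parity sequence, to both signs of the level, and to the parameters $s_j,t_j$. Appendix B contains the proof of the following statement.

\begin{prop}\label{proprow}
$\R_\varepsilon$ is a system of level $\varepsilon$ and of type $a_i^+=t_is_{i+1}$, $a_i^-=s_it_{i+1}$.
\end{prop}

\noindent{\bf Level $k$.} Let $\lambda\in(\C^\times)^I$. On $\HH(k,\lambda)=\C[u_{i,m},\bar u_{i,m}\mid i\in I,\ m>0]$ we set $X_i^\pm(z)=0$, $K_i=\lambda_i$ and
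\begin{equation}\label{H}
h_{i,-m}=u_{i,m},\qquad
h_{i,m}=\sum_j\frac{[A_{ij}m]_q[km]_q}{m}d_{ij}^{-m}\frac{\partial}{\partial u_{j,m}}+\frac{\partial}{\partial\bar u_{i,m}}\qquad(m>0).
\end{equation}
We denote the resulting series \eqref{series} by $\Phi_i^\pm(z)$. They satisfy \eqref{r1}, so $\HH(k,\lambda)$ is a system of level $k$ and type $(0,0)$. The variables $\bar u_{i,m}$ serve only for Theorem \ref{faith}.

\medskip\noindent{\bf Auxiliary bosons.} On $\Y=\C[y_{i,m}\mid i\in I,\ m>0]$ we set
\begin{equation}
\Gamma_i(z)=\exp\sum_{m>0}y_{i,m}z^m,\qquad
Y_j(w)=\exp\sum_{i,\,m>0}\frac{q^{A_{ij}m}-q^{-A_{ij}m}}{m}\,d_{ij}^m\,w^{-m}\frac{\partial}{\partial y_{i,m}}.
\end{equation}
With $g_{ij}$ expanded in $z/w$, they satisfy
\begin{equation}\label{GY}
\Gamma_i(z)Y_j(w)=q^{A_{ij}}g_{ij}(z/w)\,Y_j(w)\Gamma_i(z).
\end{equation}

\subsection{Free Field Realization}

In this subsection all $s_j,t_j$ equal $1$. By Lemma \ref{lemT} and Proposition \ref{proprow},
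\begin{equation}
\B'=\R_+[q,-1]\otimes\R_-[q^2,0],\qquad \B''=\R_+[q,1]\otimes\R_-
\end{equation}
are systems of level $0$, of types $(1,q^2)$ and $(q^2,1)$ respectively. In both of them
\begin{equation}\label{vac}
\Psi_i^+(z)|0\rangle=|0\rangle,\qquad\Psi_i^-(z)^{\pm1}|0\rangle=|0\rangle+O(z).
\end{equation}

The spaces $\B',\B'',\Y$ have bases of ordered monomials in the creation operators and the $e^{\pm\alpha_i}$. We define the {\it size} of a monomial additively. A boson of mode $-m$ and the variable $y_{i,m}$ count $m$. A fermion of mode $-m$ counts $m+1$. Each $e^{\pm\alpha_i}$ counts $1$. Only the vacuum has size $0$, and there are finitely many monomials of each size.

Consider the tensors of monomials in $\Y\otimes\B'\otimes\B'\otimes\cdots$ in which almost all factors are vacua. We call them basis vectors. Let $\F'_S$ be the $\ell^1$-space on the basis vectors of total size at most $S$, and put $\F'=\bigcup_S\F'_S$. Define $\F''$ in the same way from $\B''$.

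A subscript $[r]$ indicates the action in the $r$-th copy of $\B'$ or $\B''$. On both spaces put $K_i=\prod_rK_{i[r]}$. On $\F'$ we define
\begin{align}
X_i'^{+}(z)&=\sum_{r\geq1}q^{r-1}\prod_{l<r}\Psi^-_{i[l]}(z)\cdot X^+_{i[r]}(z)\,Y_i(z),\label{L1}\\
X_i'^{-}(z)&=\sum_{r\geq1}q^{r-1}X^-_{i[r]}(z)\prod_{l>r}\Psi^+_{i[l]}(z)\cdot Y_i(z)^{-1}.\label{L2}
\end{align}
On $\F''$ we define
\begin{align}
X_i''^{+}(z)&=K_i^{-1}\Gamma_i(z)\sum_{r\geq1}q^{r-1}\prod_{l\leq r}\Psi^-_{i[l]}(z)^{-1}\cdot X^+_{i[r]}(z)\,Y_i(z),\label{R1}\\
X_i''^{-}(z)&=\sum_{r\geq1}q^{r-1}X^-_{i[r]}(z)\prod_{l<r}\Psi^+_{i[l]}(z)\cdot Y_i(z)^{-1}.\label{R2}
\end{align}
The currents $\Psi_i'^{\pm}(z)$ on $\F'$ and $\Psi_i''^{\pm}(z)$ on $\F''$ are both given by
\begin{equation}\label{LR}
\prod_{l\geq1}\Psi^+_{i[l]}(z)\quad\text{for the sign }+,\qquad K_i^{-1}\Gamma_i(z)\quad\text{for the sign }-.
\end{equation}
Finally, on the algebraic tensor product $\F(k,\lambda)=\F'\otimes\HH(k,\lambda)\otimes\F''$ we define
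\begin{align}
{\bf X}_i^+(z)&=X_i'^{+}(z)+\Psi_i'^{-}(z)\,\Phi_i^-(z)\,X_i''^{+}(q^kz),\label{M1}\\
{\bf X}_i^-(z)&=X_i'^{-}(q^kz)\,\Phi_i^+(z)\,\Psi_i''^{+}(z)+X_i''^{-}(z),\label{M2}\\
{\bf\Psi}_i^+(z)&=\Psi_i'^{+}(q^kz)\,\Phi_i^+(z)\,\Psi_i''^{+}(z),\label{M3}\\
{\bf\Psi}_i^-(z)&=\Psi_i'^{-}(z)\,\Phi_i^-(z)\,\Psi_i''^{-}(q^kz).\label{M4}
\end{align}
We can now state the {\bf main theorem}.

\begin{thm}\label{main}
Every Fourier coefficient of \eqref{L1}--\eqref{R2} converges absolutely in operator norm, as a map from the $S$-th filtration space into some $S'$-th one. For all $k\in\C$, all $\lambda\in(\C^\times)^I$ and all $d_i\in\C^\times$, the assignment
\begin{equation}
C\mapsto q^k,\qquad x_i^\pm(z)\mapsto{\bf X}_i^\pm(z),\qquad\psi_i^\pm(z)\mapsto{\bf\Psi}_i^\pm(z)
\end{equation}
defines a representation of the quantum toroidal superalgebra $\E$ on $\F(k,\lambda)$. Every vector is killed by $x^\pm_{i,m}$ and $h_{i,m}$ for large $m$.
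\end{thm}

A few comments are in order. After the $\theta_j$ are split into their two terms, every summand in \eqref{M1} and \eqref{M2} is a vertex operator. Since $\sum_iA_{ij}=0$, the central element $\prod_iK_i$ acts by $\prod_i\lambda_i$. Thus the two central charges can be chosen independently of each other and of $q,d_i$. We do not claim that $\F(k,\lambda)$ is irreducible or of highest weight. We also do not know whether finitely many bosons suffice in the toroidal case when $q$, $d$, $q^k$ are multiplicatively independent.

\medskip\noindent{\it Proof of Theorem \ref{main}.}
The formulae \eqref{M1}--\eqref{M4} are \eqref{cop} applied twice. By Lemmas \ref{lemS} and \ref{lemT} it suffices to prove that the series converge, and that $\F'$ and $\F''$ are systems of level $0$ and of types $(1,0)$ and $(0,1)$.

\smallskip
{\it Step 1: truncation.} Multiply both currents $X_i^\pm$ of the $r$-th factor by $q^{r-1}$. This multiplies its type by $q^{2r-2}$. Lemma \ref{lemT} then applies to the first $T$ copies of $\B'$ in the order $1,\dots,T$. It gives a system of level $0$ and type $(1,q^{2T})$. It also applies to the first $T$ copies of $\B''$ in the order $T,\dots,1$, and gives a system of level $0$ and type $(q^{2T},1)$. In either case we write $X^\pm_{i,T}$, $\Psi^\pm_{i,T}$, $K_{i,T}$ for the operators of this system. Put
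\[
\tilde X^\pm_{i,T}(z)=X^\pm_{i,T}(z)Y_i(z)^{\pm1},\qquad
\tilde\Psi^-_{i,T}(z)=K_{i,T}^{-1}\Gamma_i(z),\qquad
L_{i,T}(z)=\tilde\Psi^-_{i,T}(z)\Psi^-_{i,T}(z)^{-1}.
\]
The $Y_i$ commute with each other. At level $0$ both delta functions are supported at $z=w$, where $Y_i(z)Y_i(w)^{-1}=1$. So $\tilde X^\pm_{i,T}$ and $\Psi^\pm_{i,T}$ form a system of the same type.

By \eqref{GY}, $\tilde\Psi^-_{i,T}$ and $\Psi^-_{i,T}$ have the same exchange relations with $\tilde X^\pm_{j,T}$ and $\Psi^\pm_{j,T}$. Hence the power series $L_{i,T}(z)$ commute with all these currents and with each other. It follows that the families
\begin{equation}\label{fam}
\big(\tilde X^+_{i,T},\ \tilde X^-_{i,T},\ \Psi^+_{i,T},\ \tilde\Psi^-_{i,T}\big)\ \text{ on }\F',\qquad
\big(L_{i,T}\tilde X^+_{i,T},\ \tilde X^-_{i,T},\ \Psi^+_{i,T},\ \tilde\Psi^-_{i,T}\big)\ \text{ on }\F''
\end{equation}
satisfy \eqref{r1}--\eqref{r3} and the wheel conditions. In these two families, the commutator of the first two currents is $\delta_{i,j}\delta(w/z)/(q-q^{-1})$ times, respectively,
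\begin{equation}\label{err}
\Psi^+_{i,T}(z)-q^{2T}\Psi^-_{i,T}(z),\qquad q^{2T}L_{i,T}(z)\Psi^+_{i,T}(z)-\tilde\Psi^-_{i,T}(z).
\end{equation}
By \eqref{cop}, the currents \eqref{fam} are exactly \eqref{L1}--\eqref{LR} with all indices $r,l$ restricted to be at most $T$, and with $K_i$ replaced by $K_{i,T}$.

\smallskip
{\it Step 2: estimate.} Write $\F_S$ for $\F'_S$ or $\F''_S$. Let $O_r(z)$ be the $r$-th term of one of the series \eqref{L1}--\eqref{R2}, truncated or not, without the factor $q^{r-1}$. We claim that there are $m_0=m_0(S)$, $S'=S'(S,m)$ and $c=c(S,m)$, independent of $r$ and $T$, with the following properties.
\begin{itemize}
\item The coefficient of $z^m$ in $O_r(z)$ maps $\F_S$ to $\F_{S'}$ with norm at most $c\,r^c$.
\item This coefficient vanishes on $\F_S$ if $m<-m_0$.
\end{itemize}

Since the norms are $\ell^1$-norms, it is enough to consider a basis vector $v$ of size at most $S$. The operators $K_i^{\pm1}$ and $K_{i,T}^{\pm1}$ are diagonal, with norm at most $|q|^{-2S'}$ on $\F_{S'}$, so they can be ignored. What remains of $O_r(z)$ is a tensor product of series, each acting in one factor and each taken from a fixed finite list.

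Call a factor exceptional if it is $\Y$, or the $r$-th one, or one in which $v$ is not the vacuum. There are at most $S+2$ of them. In each of them the result is one of finitely many Laurent series, from a list that depends only on $S$. Their product has a pole of order at most $m_0(S)$.

By \eqref{vac}, every other factor remains $|0\rangle$, except for at most $r$ factors, which become $\Psi_i^-(z)^{\pm1}|0\rangle=|0\rangle+O(z)$. In the coefficient of $z^m$, at most $m+m_0$ of these contribute a non-constant term. This coefficient is therefore a sum of $O(r^{m+m_0})$ tensors of bounded size and bounded norm. The claim follows.

The same argument bounds the coefficients of $\Psi^-_{i,T}$ and $L_{i,T}\Psi^+_{i,T}$ by $c\,T^c$. It bounds those of $\Psi^+_{i,T}$, $\tilde\Psi^-_{i,T}$ and \eqref{LR} by a constant. Moreover, on $\F_S$ the series $\big(\prod_l\Psi^+_{i[l]}(z)\big)^{\pm1}$ are polynomials in $z^{-1}$ of degree at most $S$.

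\smallskip
{\it Step 3: limit.} Since $\sum_r|q|^rr^c<\infty$, the series converge as stated, and property 1 of a system holds. The coefficients of the currents \eqref{fam} are bounded on $\F_S$ uniformly in $T$. On a given basis vector, each term of a truncated current equals the corresponding untruncated term once $T$ is large. So the coefficients converge strongly on $\F_S$ as $T\to\infty$. By the uniform bounds, their finite products converge strongly too.

Each coefficient of the relations \eqref{r1}--\eqref{r3} involves finitely many such products, so these relations hold in the limit. In \eqref{err} the terms containing $q^{2T}$ have norm $O(|q|^{2T}T^c)$ and disappear. This gives the types $(1,0)$ and $(0,1)$.

Finally, for $v\in\F_S$ the exponents in the truncated series $Gv$ of \eqref{G} are at least $-m_0(S)$ for every $T$. Each homogeneous component thus involves a fixed finite set of monomials. Hence the wheel conditions pass to the limit. \QED

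\subsection{Affine Superalgebra}

Let $I=\{1,\dots,n-1\}$. In this case the last delta function can be removed exactly, one node at a time.

For $1\leq r\leq n-1$ take $\varepsilon=-\nu_r$, so that $r$ is marked. Let $\R'_r$ be $\R_\varepsilon$ with $s_r=0$, and let $\R''_r$ be $\R_\varepsilon$ with $t_r=0$. All other $s_j,t_j$ equal $1$. In both, replace the currents $X_i^\pm$ with $i<r$ by zero. Put
\begin{equation}
\F'_{\rm fin}=\R'_1\otimes\dots\otimes\R'_{n-1},\qquad\F''_{\rm fin}=\R''_{n-1}\otimes\dots\otimes\R''_1.
\end{equation}

\begin{thm}\label{fin}
For every parity sequence and every $k\in\C$, the formulae \eqref{cop} define a representation of $U_q(\widehat{sl}(M|N))$ of level $k$ on
\[
\F'_{\rm fin}\otimes\HH\big(k+2(\nu_1+\dots+\nu_{n-1}),\lambda\big)\otimes\F''_{\rm fin}.
\]
Its currents are finite sums of vertex operators in finitely many bosons.
\end{thm}

\noindent{\it Proof.} Let $\chi_r\in\C^I$ be the characteristic function of $\{i\geq r\}$. Replacing $X_i^+$ and $X_i^-$ by zero gives a system with $a_i^\pm=0$. So, by Proposition \ref{proprow}, $\R'_r$ has type $(\chi_r,\chi_{r+1})$ and $\R''_r$ has type $(\chi_{r+1},\chi_r)$. We have $\chi_1=1$ and $\chi_n=0$. By Lemma \ref{lemT}, $\F'_{\rm fin}$ and $\F''_{\rm fin}$ have types $(1,0)$ and $(0,1)$. Each has level $-(\nu_1+\dots+\nu_{n-1})$. Lemmas \ref{lemT} and \ref{lemS} finish the proof. \QED

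For the sequence $(+,\dots,+,-)$ this gives a new proof of the existence statement of \cite{K1}. The realizations of \cite{K1,K2} use fewer bosons than this one.

\subsection{Faithfulness}

For a word ${\bf j}=(j_1,\dots,j_r)$ in $I$, define a linear map on noncommutative polynomials in the $x^\pm_{i,m}$ by
\begin{equation}\label{Sh}
{\rm Sh}^\pm_{\bf j}\big(x^\pm_{i_1,m_1}\cdots x^\pm_{i_r,m_r}\big)=\sum_\sigma\prod_aw_a^{m_{\sigma(a)}}\prod_{\substack{a<b\\ \pm(\sigma(b)-\sigma(a))>0}}(-1)^{|j_a||j_b|}g_{j_aj_b}(w_a/w_b).
\end{equation}
The sum runs over the permutations with $i_{\sigma(a)}=j_a$ for all $a$. Monomials of other lengths are sent to zero. The collections ${\rm Sh}^\pm=({\rm Sh}^\pm_{\bf j})_{\bf j}$ are the shuffle maps, up to normalization.

\begin{thm}\label{faith}
Let $e_a$ be finitely many polynomials in the $x^+_{i,m}$, each of a single weight, whose images under ${\rm Sh}^+$ are linearly independent. Let $f_b$ be such polynomials in the $x^-_{i,m}$, with respect to ${\rm Sh}^-$. Let $H_{ab}$ be linear combinations, not all zero, of normally ordered monomials in the $K_i^{\pm1}$ and $h_{i,m}$. Then, for every $k$ and some $\lambda$, the element $\sum_{a,b}e_aH_{ab}f_b$ acts by a nonzero operator in the representation of Theorem \ref{main}. The same holds for Theorem \ref{fin}.
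\end{thm}

Every element of $\E/(C-q^k)$ is a sum of products $eHf$. So the kernel common to all $\lambda$ lies in the ideal generated by $C-q^k$ and the kernels of ${\rm Sh}^\pm$. In particular the family of realizations is faithful on $\E/(C-q^k)$ whenever the defining relations generate these kernels. For results on that question see \cite{Ne,NT}; we do not use them.

\medskip\noindent{\it Proof.} Write the representation as $V'\otimes\HH\otimes V''$, where $V'$ and $V''$ have types $(1,0)$ and $(0,1)$. Both have the same level, which we denote by $k_0$. Both are graded by the total lattice charge in $\bigoplus_i\Z\alpha_i$.

First we show that the $e_a$ act linearly independently on $V'$. For a polynomial $e$ in the $X^+_{i,m}$ put
\[
D_j(w)e=(q-q^{-1})\,[e,X_j^-(q^{-k_0}w)]\,\Psi_j^+(q^{-k_0}w)^{-1}.
\]
By property 3 and \eqref{r2}, $D_j(w)$ acts on a monomial as follows. It removes one factor $X^+_{j,m}$ and multiplies by $w^m$. It also multiplies each current $X_i^+(z)$ to the right of that factor by $(-1)^{|i||j|}g_{ji}(w/z)$, expanded in $z/w$. So the coefficients of $D_j(w)e$ are again polynomials in the $X^+_{i,m}$. They vanish on $V'$ if $e$ does. If $e$ has length $r$, then $D_{j_r}(w_r)\cdots D_{j_1}(w_1)e$ is the expansion of the scalar ${\rm Sh}^+_{\bf j}(e)$ in the region $|w_1|\gg\dots\gg|w_r|$. Together with the grading, this proves the independence.

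The same argument with
\[
f\mapsto-(q-q^{-1})\,\Psi_j^-(q^{-k_0}w)^{-1}\,[X_j^+(q^{-k_0}w),f]
\]
shows that the $f_b$ act linearly independently on $V''$.

Now suppose that $\sum e_aH_{ab}f_b$ acts by zero for all $\lambda$. Grade the representation by the height of the charge of $V'$ minus the height of the charge of $V''$. By \eqref{cop}, each $x_i^\pm(z)$ is a sum of terms of degrees $1$ and $-1$. The terms of degree $1$ are $X_i^+(z)\otimes1\otimes1$ and $1\otimes1\otimes X_i^-(z)$. The component of top degree therefore gives
\[
{\sum}'\,(e_a\otimes1\otimes1)\,H_{ab}\,(1\otimes1\otimes f_b)=0.
\]
Here the sum runs over the pairs with $H_{ab}\neq0$ for which the total length of $e_a$ and $f_b$ is maximal.

By varying $\lambda$ we separate the monomials $K^\gamma=\prod_iK_i^{\gamma_i}$. Fix one that occurs. Each $h_{i,m}$ acts as a linear combination, with nonzero coefficients, of its actions in the three factors. By \eqref{H}, the normally ordered monomials in the $h_{i,m}$ act linearly independently on $\HH$. Choose such a monomial of maximal length that occurs with $K^\gamma$, and let $c_{ab}$ be its coefficients. Its component in ${\rm End}\,\HH$ gives
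\[
{\sum}'c_{ab}\,e_aK^\gamma\otimes K^\gamma f_b=0\quad\text{on }V'\otimes V''.
\]
Since $K^\gamma$ is invertible, all $c_{ab}$ vanish. This is a contradiction. \QED

\appendix

\section{Serre Relations and Coproduct}

The relation between Serre relations and wheel conditions is well known; see \cite{Ne} for a general treatment. We prove the implication that we need.

\subsection{Proof of Lemma \ref{lemS}}

The product of the currents in any order equals a constant times $G\prod\ell_{ab}^{-1}$. Here the product runs over the pairs in which $a$ stands to the left of $b$, and $\ell_{ab}^{-1}$ is expanded in $z_b/z_a$. So the left side of a Serre relation is $G\cdot\Sigma$, where $\Sigma$ is a homogeneous scalar series that is a sum of expansions of rational functions.

\smallskip
{\it The sum of these rational functions is zero.} Rescale the variables so that all $d_{ij}$ involved equal $1$. We may compute with the rule
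\[
X_i(z)X_j(w)=(-1)^{|i||j|}\varphi_t(z,w)X_j(w)X_i(z),\qquad\varphi_t(z,w)=\frac{tz-w}{z-tw},\quad t=q^{\pm A_{ij}}.
\]

For \eqref{s1}, put $t=q^{\pm A_{ii}/2}$ and $\varphi_a=\varphi_{1/t}(z_a,w)$. The left side is the symmetrization of $X_j(w)X_i(z_1)X_i(z_2)$ multiplied by
\[
\varphi_1\varphi_2-(t+t^{-1})\varphi_1+1=\frac{(t^{-1}-t)\,w\,(z_1-t^2z_2)}{(tz_1-w)(tz_2-w)}.
\]
It vanishes because $(z_1-t^2z_2)X_i(z_1)X_i(z_2)$ is antisymmetric.

For \eqref{s2}, put $t=q^{\pm A_{i,i-1}}$, so that $q^{\pm A_{i,i+1}}=t^{-1}$. The nodes $i-1$ and $i+1$ are not adjacent. We have
\[
\varphi_t-t^{-1}=\frac{(t-t^{-1})z}{z-tw},\qquad\varphi_t-t=\frac{(t^2-1)w}{z-tw}.
\]
Hence the two inner brackets give a constant times
\[
\frac{z_2\,v}{(z_2-tw)(u-t^{-1}z_2)}X_{i-1}(w)X_i(z_2)X_{i+1}(u),
\]
where $v=u$ for the sign $+$ and $v=w$ for the sign $-$. The outer bracket is a supercommutator. It inserts $X_i(z_1)$ before $X_i(z_2)$ and contributes, up to sign, the factor
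\[
\varphi_t(z_1,w)-\varphi_{1/t}(u,z_1)=\frac{(t-t^{-1})\,z_1(u-w)}{(z_1-tw)(u-t^{-1}z_1)}.
\]
The total coefficient is symmetric in $z_1,z_2$, while $X_i(z_1)X_i(z_2)$ is antisymmetric. So the symmetrization vanishes.

\smallskip
{\it The series $G\cdot\Sigma$ is zero.} Draw an arrow $a\to b$ whenever $\ell_{ab}\neq1$. Let $P$ be a set of arrows whose complement contains no oriented cycle. Then $\prod_P\ell_{ab}\cdot\Sigma=0$. Indeed, all remaining denominators are expanded compatibly with one total order of the variables, so this series is an expansion of the zero function. Let $\mathfrak a$ be the ideal of the Laurent polynomial ring generated by these products. Then $\mathfrak a\,\Sigma=0$.

The only oriented cycles are the $2$-cycles, the wheel \eqref{wheel}, and the reversed wheel. The two forms of a $2$-cycle have no common zero in the torus, because $q^{2A_{ij}}\neq1$. So at a point outside the two wheels, the vanishing arrows contain no cycle, and $\mathfrak a$ is locally the unit ideal.

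At a point of a wheel, the vanishing arrows are exactly those of that wheel. Let $P$ consist of one of them and all nonvanishing arrows. This shows that $\mathfrak a$ locally contains every linear form of the wheel. These forms generate the ideal of the wheel. Hence $\mathfrak a$ contains every Laurent polynomial that vanishes on both wheels.

The homogeneous components of $Gv$ vanish on the wheel \eqref{wheel} by assumption. Exchanging the two variables of index $i$ multiplies $G$ by a constant, so they also vanish on the reversed wheel. Thus $G\cdot\Sigma=0$. \QED

\subsection{Proof of Lemma \ref{lemT}}

Property 1 is clear. The relations \eqref{r1} and \eqref{r2} follow by multiplying the exchange factors of the two tensor factors. Write the currents \eqref{cop} as $P_i^\pm+Q_i^\pm$, where $P_i^\pm$ contains $X_i^\pm$ in the first factor and $Q_i^\pm$ contains it in the second. The pairs $(P,P)$ and $(Q,Q)$ inherit \eqref{r3}. For mixed pairs, \eqref{r3} follows from \eqref{r2}.

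The currents $P_i^+$ and $Q_j^-$ supercommute. So do $Q_i^+(z)$ and $P_j^-(w)$. Indeed, the two tensor factors produce $g_{ij}(C_1z/C_2w)$ and $g_{ji}(C_2w/C_1z)$, both expanded in $z/w$, and their product is $1$. The remaining commutators vanish for $i\neq j$. For $i=j$, after multiplication by $q-q^{-1}$, they are
\begin{align*}
[P^+,P^-]:\quad&a_i\,\delta(C_1C_2w/z)\,\Psi_i^+(C_2w)\otimes\Psi_i^+(w)-b_i\,\delta(C_1z/C_2w)\,\Psi_i^-(z)\otimes\Psi_i^+(w),\\
[Q^+,Q^-]:\quad&b_i\,\delta(C_2w/C_1z)\,\Psi_i^-(z)\otimes\Psi_i^+(w)-c_i\,\delta(C_1C_2z/w)\,\Psi_i^-(z)\otimes\Psi_i^-(C_1z).
\end{align*}
The terms with $b_i$ cancel, which gives property 3.

For the wheel conditions, expand $G$ into $2^r$ terms. Each pair among the $P$'s and $Q$'s satisfies \eqref{r3}, so in each term we may move all $Q$'s to the left. The term becomes a constant times
\[
\prod_{a\in Q,\,b\in P}\ell_{ab}\cdot\prod_{a\in Q}\Psi^-_{i_a}(z_a)\,G_1\otimes G_2
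\quad\text{or}\quad
\prod_{a\in Q,\,b\in P}\ell_{ab}\cdot G_1\otimes G_2\prod_{b\in P}\Psi^+_{i_b}(z_b),
\]
for the signs $+$ and $-$ respectively. Here $G_1,G_2$ are series of the form \eqref{G} in $V_1,V_2$. On any vector, the part after the dot has exponents bounded below in every variable.

If only $P$'s or only $Q$'s occur, the term vanishes on the wheel by assumption. Otherwise some arrow $a\to b$ of the wheel goes from a $Q$ to a $P$, and the factor $\ell_{ab}$ vanishes. \QED

\section{Normal Orderings}

Here we prove Proposition \ref{proprow}. Property 1 is clear. For a pair $i,j$ put $B=B_{ij}$, $x=w/(d_{ij}z)$ and
\[
\Pi_B(x)=\exp\Big(-\sum_{m>0}\frac{[Bm]_q}{m[m]_q}x^m\Big).
\]
Thus $\Pi_0=1$, $\Pi_{\pm1}=(1-x)^{\pm1}$ and $\Pi_{\pm2}=\{(1-px)(1-x/p)\}^{\pm1}$. We have
\begin{gather}
\Pi_B(1/x)=(-x)^{-B}\Pi_B(x),\qquad g_{ij}(z/w)=p^B\frac{\Pi_B(x/p)}{\Pi_B(px)},\label{b1}\\
Z_i(z)Z_j(w)=(-x)^{-B}Z_j(w)Z_i(z).\label{b2}
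\end{gather}
The relations \eqref{r1} and \eqref{r2} follow from the commutators of the $b_{i,m}$ and the second formula of \eqref{b1}. Let $:\ :$ reorder only the oscillators. Then
\begin{equation}\label{b3}
\begin{split}
V_i^\pm(z)V_j^\pm(w)&=\Pi_B(p^{\mp1}x):\!V_i^\pm(z)V_j^\pm(w)\!:,\\
V_i^\pm(z)V_j^\mp(w)&=\Pi_B(x)^{-1}:\!V_i^\pm(z)V_j^\mp(w)\!:.
\end{split}
\end{equation}
For a marked $l$, the nonzero fermion contractions are
\begin{equation}\label{b4}
\begin{split}
\omega_l(x)&=\langle\eta_l(z)\theta_l(xz)\rangle=\frac{s_l}{1-px}-\frac{t_l}{1-x/p},\\
\bar\omega_l(x)&=\langle\theta_l(z)\eta_l(xz)\rangle=\frac{s_l\,x/p}{1-x/p}-\frac{t_l\,px}{1-px}=-\omega_l(1/x).
\end{split}
\end{equation}
The currents of node $i$ contain fermions only at the sites $i$ and $i+1$. Adjacent nodes share exactly one site $l$, and for them $B=-\mu_l$. In $X_i(z)X_j(w)$ the ratio of the arguments of two fermions at a common site is always $x$.

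By \eqref{b1}--\eqref{b4}, the following identities hold for matrix elements regarded as rational functions:
\begin{equation}\label{b5}
\begin{split}
X_i^\pm(z)X_j^\pm(w)&=(-1)^{|i||j|}g_{ij}(z/w)^{\pm1}X_j^\pm(w)X_i^\pm(z),\\
X_i^+(z)X_j^-(w)&=(-1)^{|i||j|}X_j^-(w)X_i^+(z).
\end{split}
\end{equation}
It remains to locate the poles in $x\in\C^\times$.

\medskip\noindent{\it Relation \eqref{r3}.} Consider $X_i^\pm(z)X_j^\pm(w)$.
\begin{itemize}
\item If $B=0$ or $B=2$, there is no pole.
\item If $B=-1$, there is a simple pole at $x=p^{\pm1}$.
\item If $B=1$, the zero of $\Pi_1(p^{\mp1}x)$ cancels one pole of \eqref{b4}. At most a simple pole at $x=p^{\mp1}$ remains.
\item If $B=-2$, the pole at $x=1$ is cancelled by $\eta_{i+1}\eta_{i+1}$ or $\eta_i\eta_i$, which vanishes at equal arguments. A simple pole at $x=p^{\pm2}$ remains.
\end{itemize}
In each case the pole is a zero of $d_{ij}z-q^{\pm A_{ij}}w$. So \eqref{b5} gives \eqref{r3}.

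\medskip\noindent{\it Property 3.} For $i\neq j$, a pole of $X_i^+(z)X_j^-(w)$ could occur only for $B=1$, at $x=1$. The shared site then contributes $\eta\eta$ or $\theta\theta$, which vanishes at $x=1$. So the commutator is zero.

For $i=j$ we have
\[
V_i^+(z)V_i^-(w)=\tau(x)^{B_{ii}/2}\,W(z,w),\qquad\tau(x)=\frac{x}{(1-px)(1-x/p)}.
\]
Here $W(z,w)$ is the normally ordered oscillator part times $(z/w)^{\partial_i}$. It satisfies $W(pw,w)=\Psi_i^+(w)$ and $W(z,pz)=\Psi_i^-(z)$. Only the term in which all fermions are contracted has poles, since $\tau^{-1}$ cancels the poles of a single contraction. The poles are simple. The table lists the scalar factor of this term and its coefficients at the two poles, without the constant of \eqref{row2}.
\[
\begin{array}{c|c|c|c}
(\mu_i,\mu_{i+1})&\text{factor}&1/(1-px)&1/(1-x/p)\\ \hline
(+,+)&\tau&(p-p^{-1})^{-1}&-(p-p^{-1})^{-1}\\
(+,-)&\omega_{i+1}&s_{i+1}&-t_{i+1}\\
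(-,+)&\bar\omega_i&-t_i&s_i\\
(-,-)&\tau^{-1}\bar\omega_i\,\omega_{i+1}&-(p-p^{-1})t_is_{i+1}&(p-p^{-1})s_it_{i+1}
\end{array}
\]
The two expansions of $1/(1-y)$ differ by $\delta(y)$. After multiplying by the constant of \eqref{row2}, we obtain
\[
[X_i^+(z),X_i^-(w)]=\frac{t_is_{i+1}\,\delta(pw/z)\Psi_i^+(w)-s_it_{i+1}\,\delta(pz/w)\Psi_i^-(z)}{q-q^{-1}}.
\]

\medskip\noindent{\it Wheel conditions.} Expand $G$ by Wick's theorem. Suppose that two variables $z_a,z_c$ belong to adjacent nodes that share a marked site. Then $\ell_{ac}$ times their factor \eqref{b3} is a monomial times $\ell_{ac}\ell_{ca}$, which clears both poles of \eqref{b4}. By the list above, the only pole that a Wick term of $G$ can have is at $z_1=z_2$ when $B_{ii}=-2$. That locus does not meet the wheel.

If the indices are $(i,i,j)$ and $B_{ii}=2$, every term contains the factor $\ell_{12}$ and vanishes on the wheel.

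In all other cases, node $i$ shares a marked site with a neighbouring node that occurs in $G$. Let $z_c$ be the variable of that neighbour. In the wheel it is adjacent to both variables of index $i$. It carries only one fermion at the shared site. So in each Wick term there is a variable $z_a$ of index $i$ that is not contracted with it. The term then contains $\ell_{ac}\ell_{ca}$, and one of these two forms vanishes on the wheel. \QED

\end{document}
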